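\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\past}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A closed formula for a normal number with a normal reciprocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mend\`es France asked for an example of a real number that is simply normal to a given base $b$ together with its reciprocal. The known examples are obtained by discarding the numbers that fail tests of normality. We answer the question with a formula: the product $\xi=\prod_{k\ge0}(b^{4^k}+1)^9/(b^{3\cdot4^k}+1)^3$ and its reciprocal are normal to base $b$, and their digits are asymptotically independent. In fact, every non-constant Laurent polynomial in $\xi$ with rational coefficients is normal to base $b$.
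\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper gives an explicit solution to a problem of Mend\`es France, recorded by Rivoal~\cite{Rivoal} (see also \cite[Chapter 10]{Bugeaud}): for a given base $b$, exhibit a real number $x$ such that $x$ and $1/x$ are simply normal to base $b$.

Almost every number has this property, so the point is to write one down. Becher and Madritsch~\cite{BM} gave an algorithm that computes an $x$ for which $x$ and $1/x$ are absolutely normal and continued fraction normal. Manai~\cite{Manai1} extended Sierpi\'nski's covering method to the images of $x$ under countably many maps. Both constructions locate $x$ by discarding intervals whose digits are badly distributed. There are also almost sure results on nonlinear images of random numbers \cite{HS,BB,Manai2}. The classical normal numbers of Champernowne~\cite{Champernowne}, Stoneham and Korobov (see \cite{BC}) are instead given by formulas, but their reciprocals are not known to be normal. To our knowledge, the following is the first formula for a normal number with a normal reciprocal.

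\begin{theorem}\label{thm}
Let $b\ge2$ be an integer and let
\[
\xi=\prod_{k=0}^{\infty}\frac{\big(b^{4^k}+1\big)^9}{\big(b^{3\cdot 4^k}+1\big)^3}.
\]
Then $\xi$ and $1/\xi$ are normal to base $b$. More generally, $f(\xi)$ is normal to base $b$ for every non-constant $f\in\Q[X,X^{-1}]$.
\end{theorem}

For $b=10$ we have $\xi=2.35300461\ldots$ and $1/\xi=0.42498854\ldots$. By Weyl's criterion in several dimensions, the last assertion of the theorem has the following consequence.

\begin{corollary}
For every $h\ge1$, the sequence $b^n(\xi^{-h},\dots,\xi^{-1},\xi,\dots,\xi^h)$, $n\ge0$, is uniformly distributed modulo $\Z^{2h}$. In particular, given two words of length $\ell$, the positions at which the first occurs in $\xi$ and the second occurs in $1/\xi$ have density $b^{-2\ell}$.
\end{corollary}

Like the original question, Theorem~\ref{thm} concerns one base at a time. We do not prove that $\xi$ is absolutely normal or continued fraction normal, and we obtain no rate for the discrepancy.

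The product is chosen so that every power of $\xi$, positive or negative, is a rational multiple of a series $\sum x_nb^{-n}$ whose integer coefficients are $4$-regular in the sense of Allouche and Shallit~\cite{AS}. The coefficients are unbounded, so the digits result from long carries. We do not follow the carries. We study the limit measures of the orbit under multiplication by $b$, which are related to one another by a random walk on a torus. The theorems on such walks in \cite{BFLM,BQ,HdS} concern unimodular matrices, which ours are not. Our matrices have two other arithmetic properties: their determinants are powers of $2$ up to sign, and none of their products vanishes modulo $2$. With these, a drift function in the manner of Eskin and Margulis~\cite{EM} shows that the limit measures have positive entropy. We then show that their Fourier coefficients vanish. For this we condition on the past digits, as in Hochman's proof~\cite{Hochman} of Host's theorem~\cite{Host}.

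\section{Normality and invariant measures}

The base $b$ is fixed throughout. We write $e(t)=\exp(2\pi it)$ and $\T^D=\R^D/\Z^D$. For a vector or a matrix, $|\cdot|$ is the largest absolute value of an entry, and $\|y\|$ is the distance from $y$ to $\Z^D$ in this norm. The Fourier coefficients of a measure $\lambda$ on $\T^D$ are $\widehat\lambda(v)=\int e(\ip vy)\,d\lambda(y)$ for $v\in\Z^D$. The image of $\lambda$ under an integer matrix $A$ is denoted by $A\lambda$.

\subsection{On normality to an integer base}

A real number $x$ is normal to base $b$ if every word of length $\ell$ occurs in its $b$-ary expansion with frequency $b^{-\ell}$. Equivalently,
\begin{equation}\label{weyl}
\lim_{N\to\infty}\frac1N\sum_{n<N}e(hb^nx)=0\qquad\text{for every integer }h\ne0 .
\end{equation}
By a theorem of Wall, if $x$ is normal to base $b$, then so is $qx+q'$ for all rationals $q\neq0$ and $q'$. For both facts see \cite[Chapter 4]{Bugeaud}.

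\subsection{On invariant measures}\label{sec:inv}

We call a probability measure $\lambda$ on $\T^D$ \emph{invariant} if it is preserved by $y\mapsto by$. The $b$-ary digits of a random point of $[0,1)^D$ with law $\lambda$ then form a stationary process. We extend it to a two-sided stationary process $(\omega_i)_{i\in\Z}$ with values in $\{0,\dots,b-1\}^D$, so that
\[
X=\sum_{i\ge1}\omega_ib^{-i}
\]
has law $\lambda$. Let $\past_n$ be the $\sigma$-algebra generated by the $\omega_i$ with $i\le n$. The entropy of $\lambda$ is $H(\omega_1\mid\past_0)$. We use the following standard facts; see \cite{Gray} for the first two.

\begin{itemize}
\item[(F1)] There is a unique decomposition $\lambda=\int\nu\,d\Pi_\lambda(\nu)$ into ergodic invariant measures, and $\lambda\mapsto\Pi_\lambda$ is affine. The ergodic component of a point is almost surely determined by $\past_0$. Hence conditional expectations given $\past_0$ are the same under $\lambda$ and under almost every component.
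\item[(F2)] (Shannon--McMillan--Breiman) If $I_n(y)$ is the $b$-adic cube of side $b^{-n}$ containing $y$, then for $\lambda$-almost every $y$ the quantity $-\frac1n\log\lambda(I_n(y))$ tends to the entropy of the ergodic component of $y$.
\item[(F3)] (Wiener) If a probability measure $\eta$ on $\T$ has no atoms, then $\frac1N\sum_{t=1}^N|\widehat\eta(t)|^2\to0$.
\end{itemize}

\section{Definitions and Lemmas}

\subsection{Definitions}

We first write each power of $\xi$ as a product of polynomials.

\begin{definition}[The products $F_j$]
For an integer $j\neq0$ let $d=d_j=6|j|$ and
\[
(P,Q)=\begin{cases}\big((1+z)^d,\ (1-z+z^2)^{d/2}\big)&\text{if }j>0,\\[2pt]
\big((1-z+z^2)^{d/2},\ (1+z)^d\big)&\text{if }j<0.\end{cases}
\]
We put
\[
R(z)=P(z)Q(z^2),\qquad F_j(z)=\prod_{k\ge0}R(z^{4^k}),\qquad \zeta_j=F_j(1/b).
\]
\end{definition}

The $k$th factor of $\xi$ equals $(1+y)^6/(1-y+y^2)^3$ with $y=b^{-4^k}$. The telescoping products
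\[
\prod_{k\ge0}(1+z^{2^k})=\frac1{1-z},\qquad \prod_{k\ge0}(1-z^{2^k}+z^{2^{k+1}})=\frac1{1+z+z^2}
\]
therefore give, for $j\geq1$,
\begin{equation}\label{powers}
\xi^j=(1+b^{-1}+b^{-2})^{3j}\,\zeta_j,\qquad \xi^{-j}=(1-b^{-1})^{6j}\,\zeta_{-j}.
\end{equation}

\begin{definition}[Windows and matrices]
The window at $n$ of a Laurent series $\Phi(z)=\sum x_nz^n$ is the column vector $[\Phi]_n=(x_n,x_{n-1},\dots,x_{n-d+1})$. Write $P(z)=\sum p_nz^n$. For $\epsilon\in\{0,1\}$ let
\[
H_{P,\epsilon}=(p_{2l+\epsilon-i})_{0\le i,l<d},
\]
and define $H_{Q,\epsilon}$ in the same way. For $a=\epsilon+2\epsilon'\in\{0,1,2,3\}$ let $A_{j,a}=H_{P,\epsilon}H_{Q,\epsilon'}$.
\end{definition}

Since $P$ has degree $d$, we have $[P(z)\Phi(z^2)]_{2n+\epsilon}=H_{P,\epsilon}[\Phi]_n$, and likewise for $Q$. Hence
\begin{equation}\label{window}
[R(z)\Phi(z^4)]_{4n+a}=A_{j,a}[\Phi]_n .
\end{equation}
Identify a vector $(f_0,\dots,f_{d-1})$ with the polynomial $f=\sum f_iz^i$. Then $\ip f{[\Phi]_n}$ is the coefficient of $z^n$ in $f\Phi$, and
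\begin{equation}\label{dual}
Pf=\sum_{\epsilon=0}^1z^\epsilon\,(H_{P,\epsilon}\tr f)(z^2),\qquad Rf=\sum_{a=0}^3z^a\,(A_{j,a}\tr f)(z^4).
\end{equation}

From now on $J$ is a finite non-empty set of non-zero integers and $D=\sum_{j\in J}d_j$. All constants may depend on $b$ and $J$. Let $A_a$ be the block diagonal matrix with blocks $A_{j,a}$, $j\in J$. For $m=a_0+4a_1+\dots+4^{s-1}a_{s-1}$ with digits $a_i\in\{0,1,2,3\}$ put
\[
A(s,m)=A_{a_0}A_{a_1}\cdots A_{a_{s-1}} .
\]
If $m$ is uniformly distributed in $\{0,\dots,4^s-1\}$, the factors are independent and uniformly distributed, and we call $A(s,m)$ a \emph{random product of length $s$}. Let $w_j\in\Z^D$ be the first basis vector of block $j$, and let $\mathbf w=\sum_{j\in J}w_j$. Since $F_j(z)=R(z)F_j(z^4)$, formula \eqref{window} shows that block $j$ of $A(s,m)w_j$ is $[F_j]_m$.

\begin{definition}[Limit measures]
For $k\ge0$ let
\[
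\theta_k=\sum_{0\le n<4^k}b^{-n}A(k,n)\tr\mathbf w\in\R^D,\qquad \lambda_k=4^{-k}\sum_{0\le r<4^k}\delta_{b^r\theta_k\bmod\Z^D}.
\]
We denote by $\Lambda_J$ the set of weak limit points of the sequence $(\lambda_k)$.
\end{definition}

Every measure in $\Lambda_J$ is invariant. Fix $C_0\ge2$ such that $|A(k,n)|\le C_0^k$ for all $k$ and $n$. The number $\ip{w_j}{\theta_k}$ is a partial sum of the series $F_j(1/b)$, so
\begin{equation}\label{partial}
\ip{w_j}{\theta_k}=\zeta_j+O\big(C_0^kb^{-4^k}\big).
\end{equation}
Let $0\le m<4^s$ and $0\le r<4^k$. In $b^{4^km+r}\theta_{k+s}$ the terms of index less than $4^km$ are integer vectors. For the next $4^k$ terms we have $A(k+s,4^km+n)=A(k,n)A(s,m)$. Bounding the remaining terms trivially, we get
\begin{equation}\label{descent}
\big\|b^{4^km+r}\theta_{k+s}-A(s,m)\tr b^r\theta_k\big\|=O\big(C_0^{k+s}b^{\,r-4^k}\big).
\end{equation}
Fix $s$ and let $k$ tend to infinity along a suitable subsequence. It follows that for every $\lambda\in\Lambda_J$ and every $s\geq1$ there is $\lambda'\in\Lambda_J$ such that
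\begin{equation}\label{walk}
\lambda=4^{-s}\sum_{0\le m<4^s}A(s,m)\tr\lambda' .
\end{equation}

\begin{definition}[The function $\varphi_\lambda$]
For an invariant measure $\lambda$ and $u\in\R^D$ let
\[
\psi_\lambda(u)=\E\,\Big|\E\big[e(\ip uX)\mid\past_0\big]\Big|^2,\qquad \varphi_\lambda(u)=\inf_{n\in\Z}\psi_\lambda(b^nu).
\]
\end{definition}

The function $\psi_\lambda$ is continuous. So $\varphi_\lambda$ is upper semicontinuous, and clearly $0\le\varphi_\lambda\le1$ and $\varphi_\lambda(bu)=\varphi_\lambda(u)$. Put $X^{(n)}=\sum_{i>-n}\omega_ib^{-i}$ and
\[
\mathcal H_n(u)=\big\{f\in L^2:\ f\cdot e(\ip u{X^{(n)}})\text{ is }\past_{-n}\text{-measurable}\big\}.
\]
These closed subspaces decrease with $n$, because $X^{(n+1)}-X^{(n)}$ is $\past_{-n}$-measurable. The orthogonal projection of the constant $1$ on $\mathcal H_n(u)$ is
\[
e(-\ip u{X^{(n)}})\ \E\big[e(\ip u{X^{(n)}})\mid\past_{-n}\big].
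\]
By stationarity its squared norm is $\psi_\lambda(b^nu)$, which is therefore non-increasing in $n$. As $n\to\infty$ the projections converge in $L^2$ to a function $f_u$ with
\begin{equation}\label{fu}
f_u\in\bigcap_n\mathcal H_n(u),\qquad |f_u|\le1,\qquad \E|f_u|^2=\varphi_\lambda(u).
\end{equation}
From (F1) and bounded convergence we also obtain
\begin{equation}\label{affine}
\varphi_\lambda(u)=\int\varphi_\nu(u)\,d\Pi_\lambda(\nu).
\end{equation}

\subsection{Lemmas}

The lemmas concern, in this order, the matrices $A_a$, the vectors $\theta_k$ and the function $\varphi_\lambda$.

\subsubsection{On the roots of $R$}

\begin{lemma}\label{roots}
Let $Z$ be a finite set of non-zero complex numbers. If every fourth root of every element of $Z$ belongs to $Z$ or is a root of $R$, then $Z$ is empty. In particular, $F_j$ is not a rational function.
\end{lemma}

\begin{proof}
If $j>0$, the roots of $R$ are $-1$ and the primitive $12$th roots of unity. If $j<0$, they are $\pm i$ and the primitive $6$th roots of unity. In both cases $z\mapsto z^4$ is at most two-to-one on them. So each element of $Z$ has at least two fourth roots in $Z$, whence $\#Z\ge2\,\#Z$.

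If $F_j$ were rational, then by the equation $F_j(z)=R(z)F_j(z^4)$ its non-zero zeros and poles would form such a set $Z$. Since $F_j(0)=1$, we would get $F_j=1$, which is false.
\end{proof}

\subsubsection{On the arithmetic of the matrices}

\begin{lemma}\label{arith}
Let $J=\{j\}$.
\begin{enumerate}
\item Each $|\det A_a|$ is a power of $2$ greater than $1$.
\item Each matrix $A(s,m)$ has an odd entry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo any odd prime, $P(z)$ and $P(-z)$ are coprime. If $H_{P,\epsilon}\tr f=0$ modulo this prime, then \eqref{dual} gives $P(z)f(z)=\pm P(-z)f(-z)$. Thus $P(-z)$ divides $f$, and $f=0$ because $\deg f<d$. So $\det H_{P,\epsilon}$ has no odd prime factor, and the same holds for $Q$. Modulo $2$, the polynomial $S=(1+z)^d$ is a polynomial in $z^2$, so $H_{S,1}\tr1$ and $H_{S,0}\tr z$ vanish. As $S$ is one of $P$ and $Q$, the determinant of $A_a$ is even.

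(2) We work modulo $2$. Then $R=G^3$, where
\[
G=(1+z^3)^{d/3}\ \text{ if }j>0,\qquad G=(1+z+z^2)^{d/6}(1+z)^{2d/3}\ \text{ if }j<0 .
\]
Hence $R(z)=G(z^4)/G(z)$, and $GF_j=1$. Since $G$ has degree exactly $d$, this recurrence shows that for $n\ge1$ the equality $[F_j]_n=0$ implies $[F_j]_{n-1}=0$. But $[F_j]_0\ne0$. So $A(s,m)w_j=[F_j]_m$ is never zero.
\end{proof}

\subsubsection{On the group generated by the matrices}

Let $\Gamma\subset GL_D(\Q)$ be the group generated by $A_0,\dots,A_3$. Let $\Gamma_0$ be the subgroup generated by all the $\Gamma$-conjugates of
\[
U_1=(A_1A_0^{-1})^3\qquad\text{and}\qquad U_2=(A_2A_0^{-1})^3 .
\]
We embed $\Gamma$ by $g\mapsto(1,g)$ in the algebra
\[
\mathfrak A=\Q\oplus\bigoplus_{j\in J}M_{d_j}(\Q).
\]

\begin{lemma}\label{span}
The matrices $U_1$ and $U_2$ are unipotent, and $\Gamma_0$ spans $\mathfrak A$.
\end{lemma}

\begin{proof}
\emph{The group $\Gamma$ is irreducible on each block.} Suppose that $V\subset\CC^d$ is a non-zero proper subspace invariant under the four matrices $A_{j,a}$. Its annihilator $V^\perp$ is a non-zero space of polynomials invariant under the transposed matrices. Let $h$ be the greatest common divisor of $V^\perp$. By \eqref{dual}, $h(z^4)$ divides $Rf$ for every $f\in V^\perp$, so it divides $Rh$. Since $R(0)\ne0$, we have $h(0)\ne0$, and then $h$ is constant by Lemma~\ref{roots}. Thus $\sum_iq_if_i=1$ for some polynomials $q_i$ and some $f_i\in V^\perp$.

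Take $\Phi_0$ with $[\Phi_0]_0\in V\setminus\{0\}$, and put $\Phi_{s+1}(z)=R(z)\Phi_s(z^4)$. By \eqref{window} and Lemma~\ref{arith}, the windows $[\Phi_s]_n$ with $0\le n<4^s$ lie in $V\setminus\{0\}$. So the coefficient of $z^n$ in $f_i\Phi_s$ vanishes for these $n$. Hence the coefficient of $z^n$ in $\Phi_s=\sum q_if_i\Phi_s$ vanishes for $\max\deg q_i\le n<4^s$. For large $s$ this makes the window at $4^s-1$ zero, a contradiction.

\smallskip
\emph{Jordan forms.} The series $P(-z)\cdot P(z)\Phi(z^2)$ is even. The vanishing of its coefficient of $z^{2n+1}$ expresses the window of $P(z)\Phi(z^2)$ at $2n+1$ in terms of the window at $2n$. It shows that $H_{P,1}H_{P,0}^{-1}$ is a companion matrix with characteristic polynomial $P(-z)$. The same holds for $Q$. In block $j$, the matrix $A_1A_0^{-1}$ equals $H_{P,1}H_{P,0}^{-1}$, and $A_2A_0^{-1}$ is conjugate to $H_{Q,1}H_{Q,0}^{-1}$. The two characteristic polynomials are $(z-1)^d$ and $(z^2+z+1)^{d/2}$, in some order. So $U_1$ and $U_2$ are unipotent. In a block with $j>0$ they have one and two Jordan blocks respectively, and in a block with $j<0$ they have two and one.

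\smallskip
\emph{Conclusion.} By Clifford's theorem, the restriction of an irreducible representation to a normal subgroup is a direct sum of irreducible ones. In each block one of $U_1,U_2$ has a single Jordan block, so each block is irreducible under $\Gamma_0$. The blocks and the trivial representation are pairwise non-isomorphic under $\Gamma_0$, because they differ in dimension or in the Jordan form of $U_1$. By the density theorem, $\Gamma_0$ spans $\mathfrak A\otimes\CC$. Hence it spans $\mathfrak A$ over $\Q$.
\end{proof}

\subsubsection{On thick sets of products}

By a \emph{matrix unit} we mean a $D\times D$ matrix with a single non-zero entry, equal to $1$ and lying in one of the diagonal blocks.

\begin{lemma}\label{thick}
There are constants $C\ge2$ and $0<\beta<1$ with the following property. Let $s\geq1$ and let $\M\subset\{0,\dots,4^s-1\}$ satisfy $\#\M>C\beta^s4^s$. Then there is an integer $\Delta$ with $1\le\Delta\le C^s$ such that for every matrix unit $E$ there are integers $q_m$ with
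\[
\Delta E=\sum_{m\in\M}q_mA(s,m),\qquad \sum_{m\in\M}q_m=0,\qquad \sum_{m\in\M}|q_m|\le C^s .
\]
\end{lemma}

We call a set $\M$ as in the lemma \emph{thick}.

\begin{proof}
For $0\le r<\dim\mathfrak A$, let $\pi_r(s)$ be the supremum of $\Pr(g\in W)$ over the subspaces $W\subset\mathfrak A$ of dimension at most $r$, where $g$ is a random product of length $s$. We show by induction on $r$ that $\pi_r(s)$ decays exponentially in $s$. This suffices. Indeed, for suitable $C$ and $\beta$ the products indexed by a thick set then contain a basis of $\mathfrak A$, and the lemma follows on expressing $(0,E)$ in this basis by Cramer's rule.

We have $\pi_0(s)=0$. Let $r\geq1$, and let $\Gamma$ act on $\mathfrak A$ by left multiplication.

\smallskip
\emph{A spectral gap.} By Lemma~\ref{span}, $\mathfrak A$ is a completely reducible representation of $\Gamma_0$. By a theorem of Chevalley~\cite{Chevalley}, in characteristic zero tensor products of completely reducible finite-dimensional representations of a group are completely reducible. So $\bigwedge^r\mathfrak A$ is completely reducible under $\Gamma_0$. Let $\mathcal Q$ be its quotient by the subspace of $\Gamma_0$-fixed vectors. The group $\Gamma$ acts on $\mathcal Q$, and $\Gamma_0$ fixes no non-zero vector of $\mathcal Q\otimes\R$. Let $\mathcal L$ be the countable set of lines in $\mathcal Q$, and define an operator on $\ell^2(\mathcal L)$ by $\mathcal Tf(L)=\frac14\sum_af(A_aL)$. We claim that its spectral radius is less than $1$.

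Otherwise $\mathcal T$ has an approximate eigenvalue $\tau$ of modulus $1$, with approximate eigenvectors $f_n$ of norm $1$. Since $\mathcal T$ is an average of four unitary operators, $f_n\circ A_a-\tau f_n\to0$ for each $a$. Regard $|f_n|^2$ as a probability measure on the projective space of $\mathcal Q\otimes\R$. A weak limit of these measures is $\Gamma$-invariant. Under the powers of a unipotent map every line converges to a line of fixed vectors. By Poincar\'e recurrence, almost every line for the limit measure is thus fixed pointwise by each of the countably many conjugates of $U_1$ and $U_2$. It is then fixed pointwise by $\Gamma_0$, which is impossible. This proves the claim, so the operator norm $\|\mathcal T^s\|_{\rm op}$ decays exponentially.

\smallskip
\emph{The induction step.} Let $\dim W=r$. If $W$ is $\Gamma_0$-invariant, then by Lemma~\ref{span} it is a proper left ideal and contains no element of $\Gamma$. Otherwise $\bigwedge^rW$ defines an element of $\mathcal L$, and so does each translate of $W$. Let $g,g',g''$ be independent random products of lengths $s,s,s'$. For each translate $W'$ of $W$ we have $\Pr(gW'=W)\le\|\mathcal T^s\|_{\rm op}$. The Cauchy--Schwarz inequality gives
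\begin{align*}
\Pr(gg''\in W)^2&\le\Pr\big(g''\in g^{-1}W\cap (g')^{-1}W\big)\\
&\le\pi_{r-1}(s')+\Pr\big(g^{-1}W=(g')^{-1}W\big)\le\pi_{r-1}(s')+\|\mathcal T^s\|_{\rm op}.
\end{align*}
Taking $|s-s'|\le1$ completes the induction.
\end{proof}

\subsubsection{On real growth and divisibility by $2$}

For a non-zero integer vector $p$, let $\gamma(p)$ be the largest power of $2$ that divides all its entries. The next lemma says that a random product expands real vectors much faster than it creates common factors.

\begin{lemma}\label{growth}
Let $J=\{j\}$ and $\kappa\ge1$. Let $g$ be the transpose of a random product of length $s$. There is $\alpha>0$ such that
\[
\lim_{s\to\infty}\ \sup_{z,\,p}\ \E\left(\gamma(gp)^{\kappa+1}\frac{|z|}{|gz|}\right)^{\!\alpha}=0,
\]
where $z$ runs over $\R^d\setminus\{0\}$ and $p$ runs over the vectors in $\Z^d$ with an odd entry.
\end{lemma}

\begin{proof}
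Let $s_1=\lceil\varepsilon s\rceil$ with $\varepsilon>0$ small. Write $g=g_2g_1$, where $g_1$ has $s_1$ factors, and fix $g_2$. We use Lemma~\ref{thick} in transposed form.

If $|g_2g_1z|<C^{-s_1}|g_2||z|$ for a thick set of $g_1$, then $|g_2Ez|<|g_2||z|$ for every matrix unit $E$. This is false, since equality holds for some $E$.

If $\gamma(g_2g_1p)>C^{s_1}$ for a thick set of $g_1$, then every vector $\Delta g_2Ep$ is divisible by a power of $2$ greater than $\Delta$. So every $g_2Ep$ is even. This is false, since $p$ and, by Lemma~\ref{arith}, $g_2$ have odd entries.

Moreover $|g_2|\ge|\det g_2|^{1/d}/d\ge2^{(s-s_1)/d}/d$. Hence, with probability at least $1-2C\beta^{s_1}$,
\[
\gamma(gp)^{\kappa+1}\frac{|z|}{|gz|}\le d\,C^{(\kappa+2)s_1}2^{-(s-s_1)/d}.
\]
Fix $\varepsilon$ so small that the right side tends to $0$. The left side is always at most $C_1^s$ for some constant $C_1$, because $\gamma(gp)\le|\det g|$ and $|z|\le d\,|g^{-1}||gz|$. It remains to choose $\alpha>0$ with $C_1^\alpha\beta^\varepsilon<1$.
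\end{proof}

\subsubsection{On rational approximations}

That numbers such as $\zeta_j$ are not Liouville numbers is known in much greater generality~\cite{BBC}. We include the short proof for our case.

\begin{lemma}\label{liouville}
There are $c,\mu>0$ such that $\|n\zeta_j\|\ge cn^{-\mu}$ for every integer $n\ge1$.
\end{lemma}

\begin{proof}
By linear algebra there are $p,q\in\Z[z]$ of degree at most $d$, with $q\ne0$, such that $qF_j-p$ vanishes at $0$ to some order $\ell\ge2d+1$. By Lemma~\ref{roots}, $\ell$ is finite. Put $y_k=b^{-4^k}$ and $\rho_k=\prod_{i<k}R(y_i)$. Then $\zeta_j=\rho_kF_j(y_k)$, the number $y_k^{-d}\rho_k$ is an integer, and $\rho_k\to\zeta_j>0$. So
\[
q_k=y_k^{-2d}q(y_k)\qquad\text{and}\qquad p_k=y_k^{-2d}\rho_k\,p(y_k)
\]
are integers, and $q_k=O(y_k^{-2d})$. For $k\geq k_0$, the number $\varepsilon_k=|q_k\zeta_j-p_k|$ lies between two positive constant multiples of $y_k^{\ell-2d}$.

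Take the least $k\ge k_0$ with $n\varepsilon_k\le1/2$. By minimality, $1/y_k=O(n^4)$. Finally $|q_k|\,\|n\zeta_j\|\ge\|nq_k\zeta_j\|=n\varepsilon_k$, which gives the lemma with $\mu=4\ell$.
\end{proof}

\begin{lemma}\label{separation}
Let $J=\{j\}$. There is $\kappa\ge1$ such that, for all integers $k,t\ge1$ and all integers $r$ with $0\le r\le4^k-\kappa\log(2^kt)$,
\[
\|tb^r\theta_k\|\ge(2^kt)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $H=2^kt$. Let $\kappa_1\geq2$ be a large constant and let $l$ be the least integer with $4^l\ge\kappa_1\log H$. Set $\kappa=8\kappa_1\max(1,\log b)$. Then $r+2\cdot4^l\le4^k$ and $b^{-2\cdot4^l}\ge H^{-\kappa}$.

Suppose that $\|tb^r\theta_k\|<b^{-2\cdot4^l}$. Let $m=\lceil r/4^l\rceil<4^{k-l}$ and $A=A(k-l,m)$. Then $\|tb^{4^lm}\theta_k\|<b^{-4^l}$, and \eqref{descent} gives
\[
\|tA\tr\theta_l\|\le H^{O(1)}b^{-4^l}.
\]
Multiply by the adjugate of $A\tr$, take the first coordinate and use \eqref{partial}. The positive integer $n=t\,|\det A|\le H^{O(1)}$ then satisfies
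\[
\|n\zeta_j\|\le H^{O(1)}b^{-4^l}\le H^{O(1)-\kappa_1\log b}.
\]
The implied constants do not depend on $\kappa_1$. For large $\kappa_1$ this contradicts Lemma~\ref{liouville}.
\end{proof}

\subsubsection{On Fourier coefficients and the past}

The last two lemmas of this section hold for arbitrary invariant measures.

\begin{lemma}\label{extension}
Let $\lambda$ be an invariant measure on $\T^D$ and let $A$ be a non-singular integer matrix. For every $v\in\Z^D$,
\[
|\widehat\lambda(v)|^2\le\varphi_{A\tr\lambda}(A^{-1}v).
\]
\end{lemma}

\begin{proof}
Let $(Y_n)_{n\in\Z}$ be a stationary process in $[0,1)^D$ with marginal law $\lambda$ and $Y_{n+1}\equiv bY_n$ modulo $\Z^D$. Let $X_n$ be the fractional part of $A\tr Y_n$. Then $\omega_{n+1}=bX_n-X_{n+1}$ is the digit process of $A\tr\lambda$, and $X_0=X$. Let $\iota_n$ be the class of $A\tr Y_n-X_n$ in the finite group $\Z^D/A\tr\Z^D$. We have $\iota_{n+1}=b\iota_n+\omega_{n+1}$.

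For $i\ge0$ consider the conditional mutual information
\[
I_i=I(\omega_{i+1};\iota_0\mid\past_i)=I(\omega_1;\iota_{-i}\mid\past_0).
\]
It is non-decreasing in $i$, because $\iota_{-i}$ is a function of $\iota_{-i-1}$ and $\omega_{-i}$. By the chain rule,
\[
I_0+\dots+I_{n-1}=I(\omega_1,\dots,\omega_n;\iota_0\mid\past_0)\le\log|\det A|.
\]
So every $I_i$ is zero, and $\iota_0$ and $X$ are conditionally independent given $\past_0$.

With $u=A^{-1}v$ we have $e(\ip v{Y_0})=e(\ip uX)\,e(\ip u{\iota_0})$, where the last factor is well defined. Conditioning on $\past_0$ gives $|\widehat\lambda(v)|^2\le\psi_{A\tr\lambda}(u)$. Now replace $v$ by $b^nv$, which does not change $\widehat\lambda(v)$, and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{countable}
Let $\nu$ be an ergodic invariant measure on $\T^D$ with positive entropy. There is a proper subspace $W\subset\R^D$ such that $\varphi_\nu$ is invariant under translation by $W$ and the set
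$\{u\in W^\perp:\varphi_\nu(u)>0\}$
is countable.
\end{lemma}

\begin{proof}
Let $W$ be the subspace of those $u$ for which $\ip uX$ agrees almost surely with a $\past_0$-measurable function. Then $\psi_\nu$ and $\varphi_\nu$ are invariant under translation by $W$. If $W=\R^D$, then $\omega_1$ is determined by $\past_0$ and the entropy is zero. So $W$ is proper.

\smallskip
\emph{A zero-one law.} Suppose that, with positive probability, the conditional law of $\ip uX$ given $\past_0$ has an atom. We show that $u\in W$. There is a $\past_0$-measurable function $z$ such that the event $\Omega=\{\ip uX=z\}$ has positive probability. Let $\chi_n$ be the mass that the conditional law of $\ip uX$ given $\past_n$ assigns to the value actually taken by $\ip uX$. The process $(\chi_n)_{n\ge0}$ is stationary and ergodic, since $b^nX$ and the $n$th shift of $X$ differ by a $\past_n$-measurable function. Almost surely on $\Omega$ we have $\chi_n=\Pr(\Omega\mid\past_n)\to1$, by martingale convergence. The ergodic theorem gives $\E\chi_0=1$, which means that $u\in W$.

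\smallskip
\emph{Countability.} Suppose that the set in the lemma is uncountable. The corresponding pairs $(u,f_u)$, with $f_u$ as in \eqref{fu}, lie in the separable space $W^\perp\times L^2$, so one of them is not isolated. Thus there are $u_k\ne u$ in $W^\perp$ with $f_{u_k}\to f_u$ in $L^2$ and $\varphi_\nu(u)>0$. Choose integers $n_k$ with $1\le b^{n_k}|u_k-u|\le b$. Passing to a subsequence, we may assume that
\[
b^{n_k}(u_k-u)\to u'\in W^\perp\setminus\{0\}.
\]

Fix an integer $t\ge1$ and write $f^{[t]}=f^t/|f|^{t-1}$, with value $0$ where $f=0$. This is a Lipschitz function of $f$, so $f_{u_k}^{[t]}\to f_u^{[t]}$ in $L^2$. Also $f_u^{[t]}\in\mathcal H_{n_k}(tu)$ and $f_{u_k}^{[t]}\in\mathcal H_{n_k}(tu_k)$. Therefore
\[
f_u^{[t]}\,\overline{f_{u_k}^{[t]}}=h_k\cdot e\big(t\ip{u_k-u}{X^{(n_k)}}\big),
\]
where $h_k$ is $\past_{-n_k}$-measurable and $|h_k|\le1$. Conditioning on $\past_{-n_k}$, we get
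\[
\Big|\E\,f_u^{[t]}\,\overline{f_{u_k}^{[t]}}\Big|^2\le\psi_\nu\big(tb^{n_k}(u_k-u)\big).
\]
In the limit, $\psi_\nu(tu')\ge\varphi_\nu(u)^2>0$ for every $t\ge1$. By (F3), the conditional law of $\ip{u'}X$ given $\past_0$ has an atom with positive probability. By the zero-one law $u'\in W$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm}}

The proof has three stages. We show that the ergodic components of the limit measures have positive entropy. From this we deduce that the relevant Fourier coefficients of the limit measures vanish. Then we return to the sums \eqref{weyl}.

\subsection{The limit measures have positive entropy}

\subsubsection{The mass near rational points}

\begin{lemma}\label{moment}
Let $J=\{j\}$. There are $\alpha>0$ and $C_2$ such that, for every $\lambda\in\Lambda_J$ and every integer $t\ge1$,
\[
\int\|ty\|^{-\alpha}\,d\lambda(y)\le2C_2 .
\]
\end{lemma}

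\begin{proof}
Take $\kappa$ from Lemma~\ref{separation} and $\alpha$ from Lemma~\ref{growth}. Fix $s$ such that the supremum in Lemma~\ref{growth} is at most $\frac12(1-2^{-(\kappa+1)\alpha})$. Let $g$ be the transpose of a random product of length $s$. By Lemma~\ref{arith} there is $n_0$ such that $2^{n_0}g^{-1}$ is always an integer matrix. For $y\in\T^d$ define
\[
V_n(y)=\sum_{i=0}^n\big(2^{\kappa i}\|2^iy\|\big)^{-\alpha}.
\]

\emph{The drift inequality.} We show that there is $C_2$ such that, for all $n$ and $y$,
\begin{equation}\label{drift}
\E\,V_n(gy)\le\tfrac12V_{n+n_0}(y)+C_2 .
\end{equation}
We may assume that $V_{n+n_0}(y)$ is finite. For $0\le l\le n+n_0$ let $z_l\ne0$ be the representative of $2^ly$ in $(-\frac12,\frac12]^d$, and let $\tau_l=y-2^{-l}z_l\in\T^d$. Call $l$ \emph{exact} if $\tau_l$ has order exactly $2^l$. In that case write $\tau_l=2^{-l}p_l$, where $p_l\in\Z^d$ has an odd entry. None of these objects depends on $g$.

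Choose $\rho>0$ such that, for every value of $g$, the inequality $|\delta|<\rho$ implies $|2^{n_0}g^{-1}\delta|<\frac12$. The terms of $V_n(gy)$ with $\|2^igy\|\ge\rho$ add up to at most $C_2=\rho^{-\alpha}/(1-2^{-\kappa\alpha})$.

For any other term we have $2^igy\equiv\delta$ with $|\delta|<\rho$. Put $z=2^{-i}g^{-1}\delta$ and $\tau=y-z$. Then $2^ig\tau=0$ in $\T^d$, so $\tau$ has order $2^l$ for some $l\le i+n_0$. Since $2^ly\equiv2^lz$ and $|2^lz|<\frac12$, we have $2^lz=z_l$ and $\tau=\tau_l$. Thus $l$ is exact, and
\[
2^{l-i}\le\gamma(gp_l),\qquad \|2^igy\|=2^{i-l}|gz_l| .
\]
The term under consideration therefore equals
\[
\big(2^{\kappa l}|z_l|\big)^{-\alpha}\left(2^{(\kappa+1)(l-i)}\frac{|z_l|}{|gz_l|}\right)^{\!\alpha}.
\]
Summing the geometric series in $i$ for each $l$, we obtain
\[
V_n(gy)\le C_2+\frac1{1-2^{-(\kappa+1)\alpha}}\sum_{l\text{ exact}}\big(2^{\kappa l}\|2^ly\|\big)^{-\alpha}\left(\gamma(gp_l)^{\kappa+1}\frac{|z_l|}{|gz_l|}\right)^{\!\alpha}.
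\]
Taking expectations gives \eqref{drift}. After $h$ iterations it yields
\begin{equation}\label{iterated}
4^{-hs}\sum_{m<4^{hs}}\big\|A(hs,m)\tr y\big\|^{-\alpha}\le2^{-h}V_{hn_0}(y)+2C_2 .
\end{equation}

\emph{The starting points.} Fix $t$ and let $K$ be large. Write $K=k+hs$ with $K^2\le4^k<4^sK^2$. Then $k=O(\log K)$ and $h\sim K/s$. Let $0\le r\le4^k-K^{3/2}$ and $y=tb^r\theta_k$. For $i\le hn_0$ we have $\kappa\log(2^{k+i}t)=O(K)$. So Lemma~\ref{separation} applies with $2^it$ in place of $t$, and gives $\|2^iy\|\ge(2^{k+i}t)^{-\kappa}$. Hence
\[
V_{hn_0}(y)\le(hn_0+1)(2^kt)^{\kappa\alpha}\le K^{O(1)},
\]
and the right side of \eqref{iterated} is $2C_2+o(1)$ as $K\to\infty$.

By \eqref{descent}, the distance in $\T^d$ from $tb^{4^km+r}\theta_K$ to $A(hs,m)\tr y$ tends to $0$, uniformly in $m$ and in these $r$. The other values of $r<4^k$ form a proportion at most $K^{-1/2}$. So for every $M>0$,
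\[
\limsup_{K\to\infty}\int\min\big(M,\|tx\|^{-\alpha}\big)\,d\lambda_K(x)\le2C_2 .
\]
The integrand is continuous. We pass to the limit $\lambda$ and let $M\to\infty$.
\end{proof}

\subsubsection{The entropy of the components}

We return to an arbitrary finite set $J$.

\begin{lemma}\label{entropy}
If $\lambda\in\Lambda_J$, then almost every ergodic component of $\lambda$ has positive entropy.
\end{lemma}

\begin{proof}
Fix $j\in J$ and write $y_j$ for block $j$ of $y\in\T^D$. Let $I\subset\T$ be an arc of length $\rho$, let $s\ge1$, and take $\lambda'$ as in \eqref{walk}. Then
\[
\lambda\{y:\ip{w_j}y\in I\}=\int4^{-s}\,\#\M(y)\,d\lambda'(y),\qquad \M(y)=\{m<4^s:\ip{A(s,m)w_j}y\in I\}.
\]
Suppose that $\M(y)$ is thick. Apply Lemma~\ref{thick} to the matrix units that send $w_j$ to the basis vectors of block $j$. Since the coefficients $q_m$ add up to zero, we get $\|\Delta y_j\|\le C^s\rho$ for some integer $\Delta$ with $1\le\Delta\le C^s$.

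The projection of $\lambda'$ to block $j$ belongs to $\Lambda_{\{j\}}$. By Lemma~\ref{moment} and Markov's inequality, applied to each possible $\Delta$,
\[
\lambda\{y:\ip{w_j}y\in I\}\le C\beta^s+2C_2\,C^s(C^s\rho)^\alpha .
\]
Take for $s$ the integer part of a small constant times $\log(1/\rho)$. Then the right side is $O(\rho^{c})$ for some $c>0$. In particular, every $b$-adic cube of side $b^{-n}$ has measure $O(b^{-cn})$. By (F2), almost every component has entropy at least $c\log b$.
\end{proof}

\subsection{The Fourier coefficients vanish}

Fix a vector $v\in\Z^D$ all of whose blocks are non-zero. For an ergodic invariant measure $\nu$ put
\[
\Psi_s(\nu)=\sup_{B\in GL_D(\Q)}\ 4^{-s}\sum_{m<4^s}\varphi_\nu\big(BA(s,m)v\big).
\]

\begin{lemma}\label{decay}
If $\nu$ has positive entropy, then $\Psi_s(\nu)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal B(u,\rho)$ be the open ball with centre $u$ and radius $\rho$. We first prove the following claim. For every $\delta>0$ there are $\rho>0$ and $s_1$ such that, for all $s\ge s_1$, all non-zero real $D\times D$ matrices $L$ and all $u$ with $1\le|u|\le b$, the proportion of $m<4^s$ with
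\begin{equation}\label{balls}
LA(s,m)v\in\{0\}\cup\bigcup_{n\in\Z}b^n\mathcal B(u,\rho)
\end{equation}
is at most $\delta$.

We may fix the first $s-s_1$ factors of $A(s,m)$ and absorb them into $L$. So it suffices to treat one large value of $s$. Suppose that an open ball of radius $C^{-s}|L|$ contains $LA(s,m)v$ for a thick set of $m$. Then Lemma~\ref{thick} gives $|LEv|<|L|$ for every matrix unit $E$. This is false, because $Ev$ can be made a non-zero integer multiple of any basis vector. Hence each ball of this radius accounts for a proportion at most $C\beta^s$ of the $m$.

In particular, outside such a proportion we have
\[
C^{-s}|L|\le|LA(s,m)v|\le C_3^s|L|,
\]
where $C_3\geq1$ depends on $v$. Take $\rho=\frac12(CC_3)^{-s}$. The points of $b^n\mathcal B(u,\rho)$ have norm between $b^n/2$ and $2b^{n+1}$. So only $O(s)$ of the balls in \eqref{balls} meet the above range, and each of these has radius at most $2\rho C_3^s|L|=C^{-s}|L|$. The proportion of $m$ satisfying \eqref{balls} is thus $O(s\beta^s)$, which proves the claim.

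Now take $W$ from Lemma~\ref{countable} and let $\varepsilon>0$. The set
\[
Z=\{u\in W^\perp:\ 1\le|u|\le b,\ \varphi_\nu(u)\ge\varepsilon\}
\]
is countable, and it is compact by upper semicontinuity. Enumerate it as $u_1,u_2,\dots$, and let $\rho_i$ be given by the claim for $\delta=2^{-i}\varepsilon$. Finitely many of the balls $\mathcal B(u_i,\rho_i)$ cover $Z$.

Given $B$, let $L$ be $B$ followed by the orthogonal projection on $W^\perp$. Then $L\ne0$ and $\varphi_\nu(BA(s,m)v)=\varphi_\nu(LA(s,m)v)$. If this value is at least $\varepsilon$, then $LA(s,m)v$ is zero or lies in $b^nZ$ for some $n$. For all large $s$, uniformly in $B$, this happens for a proportion at most $\varepsilon$ of the $m$. Hence $\Psi_s(\nu)\le2\varepsilon$ for large $s$.
\end{proof}

\begin{lemma}\label{vanish}
If all the blocks of $v\in\Z^D$ are non-zero, then $\widehat{\lambda_k}(v)\to0$ as $k\to\infty$.
\end{lemma}

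\begin{proof}
We must show that $\widehat\lambda(v)=0$ for every $\lambda\in\Lambda_J$. Let $s\geq1$ and take $\lambda'$ as in \eqref{walk}. Fix $m'<4^s$ and put $A=A(s,m')$. By the Cauchy--Schwarz inequality, Lemma~\ref{extension} and \eqref{affine},
\begin{align*}
|\widehat\lambda(v)|^2&\le4^{-s}\sum_{m<4^s}\big|\widehat{\lambda'}(A(s,m)v)\big|^2\\
&\le4^{-s}\sum_{m<4^s}\varphi_{A\tr\lambda'}\big(A^{-1}A(s,m)v\big)\le\int\Psi_s\,d\Pi_{A\tr\lambda'} .
\end{align*}
Average over $m'$. By \eqref{walk} and (F1), the average of the measures $\Pi_{A\tr\lambda'}$ is $\Pi_\lambda$. Therefore
\[
|\widehat\lambda(v)|^2\le\int\Psi_s\,d\Pi_\lambda .
\]
The measure $\Pi_\lambda$ does not depend on $s$, and $0\le\Psi_s\le1$. By Lemmas~\ref{entropy} and~\ref{decay}, the integral tends to $0$ as $s\to\infty$.
\end{proof}

\subsection{The numbers $f(\xi)$ are normal}

Let $f\in\Q[X,X^{-1}]$ be non-constant, and let $J$ be the set of non-zero exponents occurring in $f$. By \eqref{powers} we have $f(\xi)=qx+q'$ with rationals $q\ne0$ and $q'$, where
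\[
x=\sum_{j\in J}c_j\zeta_j,\qquad c_j\in\Z\setminus\{0\}.
\]
By Wall's theorem it suffices to show that $x$ is normal. Every non-zero integer multiple of $x$ has the same form, so we only need to prove \eqref{weyl} for $h=1$.

Put $w=\sum_{j\in J}c_jw_j$ and fix $s\geq1$. For large $N$ define $k$ by $4^{k+s-1}\le N<4^{k+s}$. By \eqref{partial} and \eqref{descent}, for $m<4^s$ and $0\le r\le4^k-k^2$ we have
\[
\big\|b^{4^km+r}x-\ip{A(s,m)w}{b^r\theta_k}\big\|=O\big(|w|\,C_0^{k+s}b^{-k^2}\big)=o(1)\qquad(N\to\infty).
\]
Split $\{0,\dots,N-1\}$ into intervals of length $4^k$ and one shorter interval. This gives
\[
\left|\frac1N\sum_{n<N}e(b^nx)\right|\le\frac{4^k}N\sum_{m<\lfloor N/4^k\rfloor}\big|\widehat{\lambda_k}(A(s,m)w)\big|+4^{1-s}+o(1).
\]
There are finitely many vectors $A(s,m)w$, and all their blocks are non-zero because the matrices $A_{j,a}$ are invertible. By Lemma~\ref{vanish}, the upper limit of the left side is at most $4^{1-s}$. Since $s$ is arbitrary, \eqref{weyl} holds and $f(\xi)$ is normal to base $b$. The cases $f=X$ and $f=X^{-1}$ give the normality of $\xi$ and of $1/\xi$. Theorem~\ref{thm} is proved. \qed

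\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem{BC} D. H. Bailey and R. E. Crandall, \emph{Random generators and normal numbers}, Experiment. Math. \textbf{11} (2002), 527--546.

\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, arXiv:2401.01241.

\bibitem{BM} V. Becher and M. G. Madritsch, \emph{On a question of Mend\`es France on normal numbers}, Acta Arith. \textbf{203} (2022), 271--288.

\bibitem{BBC} J. P. Bell, Y. Bugeaud and M. Coons, \emph{Diophantine approximation of Mahler numbers}, Proc. London Math. Soc. \textbf{110} (2015), 1157--1206.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. \textbf{174} (2011), 1111--1162.

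\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. \textbf{24} (2011), 231--280.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{Champernowne} D. G. Champernowne, \emph{The construction of decimals normal in the scale of ten}, J. London Math. Soc. \textbf{8} (1933), 254--260.

\bibitem{Chevalley} C. Chevalley, \emph{Th\'eorie des groupes de Lie, Tome III}, Hermann, Paris, 1955.

\bibitem{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in: Random walks and geometry, de Gruyter, Berlin, 2004, 431--444.

\bibitem{Gray} R. M. Gray, \emph{Entropy and information theory}, second edition, Springer, New York, 2011.

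\bibitem{HdS} W. He and N. de Saxc\'e, \emph{Semisimple random walks on the torus}, arXiv:2204.11453.

\bibitem{Hochman} M. Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. \textbf{251} (2022), 527--539.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{Host} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{Manai1} C. Manai, \emph{Transcendence meets normality: construction of transcendentally normal numbers}, arXiv:2508.09319.

\bibitem{Manai2} C. Manai, \emph{Digit mixing under polynomial maps}, arXiv:2606.08325.

\bibitem{Rivoal} T. Rivoal, \emph{On the bits counting function of real numbers}, J. Aust. Math. Soc. \textbf{85} (2008), 95--111.

\end{thebibliography}

\end{document}
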